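\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ex}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Sk}{\mathbb D}
\newcommand{\St}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Scaling limits of up-down chains and intertwined processes\\ without assumptions on the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F\'eray and Rivera-Lopez obtained scaling limits of up-down chains under three analytic hypotheses on a limiting space, and asked whether the boundary process of Borodin and Olshanski is in general a limit of the intertwined processes that define it.
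We prove that it always is, and we give exact criteria for convergence from arbitrary initial conditions.
For up-down chains with time scales $c_n\to\infty$, we determine when the analytic hypotheses can be deleted.
Finite-dimensional convergence holds for all such chains if and only if $\sum 1/c_n<\infty$, and Skorokhod convergence holds for all of them if and only if $c_{n-1}/c_n\to0$.
When $\sum1/c_n<\infty$, we also compute the transition function of the limit and prove that the total variation and separation profiles converge.
As applications, we obtain the limit profile of the Aldous chain on labelled cladograms and an explicit transition rule for the permuton-valued diffusion.
\end{abstract}

\section{Introduction}

Sections~\ref{ssec:int}--\ref{ssec:app} state our results, and Section~\ref{ssec:lit} compares them with earlier work.
Our starting point is the scaling limit theorem of F\'eray and Rivera-Lopez \cite[Theorem 1.2]{FRL}.
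It requires a compact limiting space satisfying three hypotheses, called (L1)--(L3) there and recalled in Remark~\ref{rem:L}.
We make no such assumption.

\subsection{Intertwined processes}\label{ssec:int}

Let $E_0,E_1,\dots$ be standard Borel spaces, $\Lambda_n$ a probability kernel from $E_n$ to $E_{n-1}$, and $Y_n$ a Markov process on $E_n$ with semigroup $P_n(t)$.
The family is \emph{intertwined} if
\[
P_n(t)\Lambda_n=\Lambda_nP_{n-1}(t),\qquad n\ge1,\ t\ge0 .
\]
Write $\Lambda_{n,k}=\Lambda_n\cdots\Lambda_{k+1}$.
A \emph{coherent system} is a sequence $x=(x_k)_{k\ge0}$ of probability measures with $x_k\Lambda_k=x_{k-1}$.
The extreme coherent systems form the \emph{boundary} $E$, and we set $\Lambda_{\infty,k}(x,\cdot)=x_k$.
By \cite[Proposition 2.4]{BO12}, there is a unique Markov semigroup $P(t)$ on $E$ such that
\[
P(t)\Lambda_{\infty,k}=\Lambda_{\infty,k}P_k(t),\qquad k\ge0,\ t\ge0.
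\]
We call the associated process $F$ the \emph{boundary process}.
Whether $F$ is a limit of the $Y_n$ is listed as an open question in \cite[Section 1.4]{FRL}.

To discuss paths we need a topology.
Call the family \emph{Feller} if the $E_n$ are locally compact, Hausdorff and second countable, $\Lambda_n$ maps $C_0(E_{n-1})$ into $C_0(E_n)$, and the $P_n(t)$ are Feller semigroups.
This asks nothing of $E$, and it is automatic for continuous-time chains on finite sets.
Let $\Omega$ be the set of all sequences $(x_k)_{k\ge0}$, where $x_k$ is a measure of mass at most $1$ on $E_k$, with the product of the vague topologies.
It is compact and metrizable, and we fix a metric $\rho\le1$.
The space $\Omega$ contains $E$, and each $E_n$ maps into it by
\[
\iota(u)=\big(\Lambda_{n,0}(u,\cdot),\dots,\Lambda_{n,n}(u,\cdot),0,0,\dots\big).
\]
We will see that $F$ has a version with paths in the Skorokhod space $\Sk(\Omega)$, and we use this version.
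Consider the following condition.
\begin{enumerate}[label=(K),leftmargin=1.5cm]
\item For all $t_0,\eps>0$ there is a compact set $K\subset E$ such that, for all $\eta>0$,
\[
\liminf_{n\to\infty}\ \Pb\big(\rho(\iota(Y_n(t)),K)\le\eta\text{ for all }t\le t_0\big)\ge1-\eps .
\]
\end{enumerate}

\begin{theorem}\label{thm:int}
Consider any intertwined family, and let $F$ have initial law $\mu$ on $E$.
\begin{enumerate}
\item Start $Y_n$ from $\mu\Lambda_{\infty,n}$. Then $F$ and all the $Y_n$ can be defined on one probability space so that, for every $t\ge0$, $k\ge0$ and bounded measurable $f$ on $E_k$,
\[
(\Lambda_{n,k}f)(Y_n(t))\longrightarrow(\Lambda_{\infty,k}f)(F(t))\qquad\text{almost surely.}
\]
\end{enumerate}
Suppose now that the family is Feller, and allow any initial laws such that $\iota(Y_n(0))\Rightarrow\mu$.
\begin{enumerate}[resume]
\item The finite-dimensional distributions of $\iota(Y_n)$ converge to those of $F$ if and only if, for each $t$, all limit points of $\Law(\iota(Y_n(t)))$ are carried by $E$.
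If this holds and $F$ has continuous paths, then $\iota(Y_n)\Rightarrow F$ in $\Sk(\Omega)$.
\item Condition (K) holds if and only if $\iota(Y_n)\Rightarrow F$ in $\Sk(\Omega)$ and $F$ has paths in $\Sk(E)$.
\end{enumerate}
\end{theorem}

In the Feller case, item 1 says that $\iota(Y_n(t))\to F(t)$ almost surely, so the condition in item 2 holds for the initial laws $\mu\Lambda_{\infty,n}$.
If $E$ is a Feller boundary in the sense of \cite{BO12}, then $F$ always has paths in $\Sk(E)$, and (K) is exactly the condition for Skorokhod convergence.
The hypotheses (L1)--(L3) imply (K), so item 3 contains the convergence statement of \cite[Theorem 1.2]{FRL}.

\subsection{Up-down chains}\label{ssec:ud}

Let $U_n$ be a stochastic matrix from $\St_n$ to $\St_{n+1}$, and $D_n$ one from $\St_n$ to $\St_{n-1}$.
The up-down chain $X_n$ has transition matrix $T_n=U_nD_{n+1}$.
We keep only the two algebraic assumptions of \cite{FRL}.
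\begin{enumerate}[leftmargin=1.5cm]
\item[(A0)] The sets $\St_n$ are finite and disjoint, and $\St_0=\{\varnothing\}$.
\item[(C)] For $n\ge1$, we have $U_nD_{n+1}=\beta_nD_nU_{n-1}+(1-\beta_n)I$ with $\beta_n\in(0,1)$.
\end{enumerate}
Set $c_{-1}=0$, $c_0=1$ and $c_n=c_{n-1}/\beta_n$.
The continuous-time chains $Y_n$ with generators $A_n=c_n(T_n-I)$ are intertwined by $\Lambda_n=D_n$, so $E$ and $F$ are defined.
Write $D_{n,k}=D_n\cdots D_{k+1}$ and $U_{k,n}=U_k\cdots U_{n-1}$.
The stationary law of $X_n$ is $M_n=U_{0,n}(\varnothing,\cdot)$.
The \emph{density} of $s\in\St_k$ in $u\in\St_n$ is $d_s(u)=D_{n,k}(u,s)$, and convergence in $\Omega$ means convergence of all densities.

Suppose that $\sum1/c_n<\infty$, and let $e_0,e_1,\dots$ be independent standard exponential variables. Put
\[
\zeta_k=\sum_{j\ge k}\frac{e_j}{c_j},\qquad \zeta_{-1}=\infty,\qquad q_k(t)=\Pb(\zeta_k\le t<\zeta_{k-1}).
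\]
Thus $(q_k(t))_{k\ge0}$ is the law at time $t>0$ of a death process that comes down from infinity and leaves $k$ at rate $c_{k-1}$.
Below, $\dist(\nu,\pi)$ is either the total variation distance $\|\nu-\pi\|$ or the separation distance $\inf\{\eps\ge0:\nu\ge(1-\eps)\pi\}$.

\begin{theorem}\label{thm:ud}
Assume (A0), (C) and $\sum1/c_n<\infty$.
\begin{enumerate}
\item For $s\in\St_k$, the image under $\iota$ of $U_{k,n}(s,\cdot)$ converges to a law $U_{k,\infty}(s,\cdot)$ on $E$, and
\begin{equation}\label{eq:kernel}
P(t)(x,\cdot)=\sum_{k\ge0}q_k(t)\sum_{s\in\St_k}x_k(s)\,U_{k,\infty}(s,\cdot),\qquad x\in E,\ t>0 .
\end{equation}
In particular, $P(t)(x,\cdot)$ is continuous in $x$ for the total variation distance.
\item Suppose only that $\Ex[d_s(X_n(0))]$ converges for each $s$. Let $\mu$ be the law on $E$ having these limits as expected densities, and start $F$ from $\mu$.
Then the finite-dimensional distributions of $(\iota(X_n(\lfloor c_nt\rfloor)))_{t>0}$ converge to those of $(F(t))_{t>0}$, and
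\begin{equation}\label{eq:tv}
\big\|\Law(X_n(\lfloor c_nt\rfloor))-\mu P(t)\Lambda_{\infty,n}\big\|\longrightarrow0,\qquad t>0.
\end{equation}
If $\iota(X_n(0))\Rightarrow\mu$, then time $0$ may be included, and the convergence holds in $\Sk(\Omega)$ whenever $F$ is continuous.
\item The unique stationary law of $F$ is $M=U_{0,\infty}(\varnothing,\cdot)$. Set
\[
\Delta_n(m)=\max_{u\in\St_n}\dist(T_n^m(u,\cdot),M_n),\qquad \Delta_F(t)=\sup_{x\in E}\dist(P(t)(x,\cdot),M).
\]
Then $\Delta_F$ is continuous on $(0,\infty)$, and whenever $m_n/c_n\to t>0$,
\[
\Delta_n(m_n)\longrightarrow\Delta_F(t)\le\Pb(\zeta_0>t).
\]
\end{enumerate}
The same statements hold for the down-up chains $D_nU_{n-1}$, with $c_{n-1}$ in place of $c_n$.
\end{theorem}

One would like to delete (L1)--(L3) from \cite[Theorem 1.2]{FRL} while keeping every sequence $c_n\to\infty$ and the Skorokhod topology.
This is false, and the next theorem identifies the exact thresholds.
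Call initial conditions \emph{admissible} if $\iota(X_n(0))$ converges in distribution to a law on $E$.
Stationary initial conditions are admissible.

\begin{theorem}\label{thm:sharp}
Fix $\beta_1,\beta_2,\dots\in(0,1)$ with $c_n\to\infty$.
Consider the assertion that $(\iota(X_n(\lfloor c_nt\rfloor)))_{t\ge0}$ converges to $F$ for all up-down chains satisfying (A0) and (C) with these constants, and all admissible initial conditions.
\begin{enumerate}
\item For finite-dimensional distributions, the assertion is true if and only if $\sum1/c_n<\infty$.
\item For convergence in $\Sk(\Omega)$, it is true if and only if $\beta_n\to0$.
If $\beta_n\not\to0$, there is a family of stationary chains for which a difference of two densities has no limit in $\Sk(\mathbb R)$.
\end{enumerate}
\end{theorem}

The examples in \cite{FRL} have $c_n$ of order $n^2$.
For such rates, finite-dimensional convergence is therefore automatic, while Skorokhod convergence needs an additional input such as (K) or the continuity of $F$.

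\subsection{Cladograms and permutons}\label{ssec:app}

In examples, we index the levels by the size of the objects and multiply the $c_n$ by a convenient constant. This only changes the unit of time.

A cladogram of size $n$ is an unrooted, non-plane binary tree with leaves labelled $1,\dots,n$.
The Aldous chain \cite{Ald00} removes a uniform leaf and reinserts it on a uniform edge.
Let $\Delta_n^{\rm lab}(m)$ be its worst-case total variation distance to the uniform law after $m$ steps.
Forgetting the labels gives a down-up chain that satisfies (C) with $c_{n-1}=n(2n-5)$ for $n\ge4$ \cite[Section 5.6]{FRL}.

\begin{theorem}\label{thm:aldous}
Let $\Delta_F$ be the total variation profile of the boundary process of the unlabelled chain. Then
\[
\Delta_n^{\rm lab}(\lfloor2n^2t\rfloor)\longrightarrow\Delta_F(t),\qquad t>0 .
\]
The function $\Delta_F$ is continuous, positive and tends to $0$ at infinity. In particular, there is no cutoff.
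\end{theorem}

The profile is the supremum in Theorem~\ref{thm:ud}, with $P(t)$ given by \eqref{eq:kernel}. We do not have a closed form for it.

Our second application concerns the permuton-valued diffusion $F$ of \cite[Theorem 1.3]{FRL}, with parameter $p\in(0,1)$.
Take a permutation $\sigma$ of size $k$, a probability vector $w$, and permutons $\mu_1,\dots,\mu_k$.
Let $\sigma[w;\mu_1,\dots,\mu_k]$ be the permuton that places a rescaled copy of $\mu_i$, of mass $w_i$, in the square of side $w_i$ with lower left corner $(\sum_{j<i}w_j,\sum_{\sigma(j)<\sigma(i)}w_j)$.

\begin{prop}\label{prop:perm}
Let $N$ be the value at time $t>0$ of the death process that comes down from infinity and leaves $k$ at rate $k(k-1)$.
Given $N$, choose independently the pattern $\sigma$ of $N$ independent points drawn from a permuton $x$, a uniform point $w$ of the simplex, and recursive separable permutons $\mu_1,\dots,\mu_N$ of parameter $p$.
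Then $\sigma[w;\mu_1,\dots,\mu_N]$ has the law of $F(t)$ given $F(0)=x$.
\end{prop}

A construction of $F$ directly in the space of permutons is asked for in \cite[Section 1.3]{FRL}.
The proposition provides one at any finite set of times. It is not a pathwise construction from a single source of noise.

\subsection{Related literature}\label{ssec:lit}

\textbf{Intertwined processes.}
Convergence to the boundary process was known in settings where the boundary is Feller and the links satisfy a uniform approximation property; see \cite{BO13,AM24,FRL}.
Theorem~\ref{thm:int} assumes neither.
Its coupling is built from the construction of Diaconis and Fill \cite{DF90}, in the multilevel form of \cite{BF14} and \cite[Section 8]{BO12}.
That martingales with a continuous finite-dimensional limit converge functionally is an observation of Aldous \cite{Ald89}.
\medskip

\noindent\textbf{Up-down chains.}
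The expansion in Lemma~\ref{lem:death} is a probabilistic form of one due to Fulman \cite[Proposition 4.5]{Ful09}.
Mixtures such as \eqref{eq:kernel} go back to Ethier and Griffiths \cite{EG93}, and were found for particular up-down limits in \cite{GRSZ,Zhou,Jack}.
Convergence of the separation distance is proved in \cite[Sections 3.6 and 4.5]{FRL} under (L1)--(L3), two further conditions (S1) and (S2), and a convexity condition on $(c_n)$.
Theorem~\ref{thm:ud} needs none of these.
It covers the two cases left open in \cite[Sections 5.5 and 5.6]{FRL}: Petrov's class \cite{Pet13}, whose rates are quadratic but whose boundary is not known in general, and the convergence of the separation distance for unlabelled cladograms.

Remark 1.5 of \cite{FRL} reports parallel work of Gambelin on the existence of a suitable limiting space under (A0) and (C).
We have not seen that work and do not know its precise setting.
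Our examples in Section~\ref{sec:sharp} show that a space satisfying (L1)--(L3), as they are stated in \cite{FRL}, need not exist.
\medskip

\noindent\textbf{Cladograms.}
The diffusion limit of the Aldous chain was constructed in \cite{LMW}.
F\'eray and Teyssier \cite{FT26} recently proved Aldous' conjecture that the mixing time has order $n^2$.
They proposed reaching the limit profile through the unlabelled chain, predicted that both chains have the same profile, and identified the mixing of the labels as the obstacle.
Theorem~\ref{thm:aldous} confirms their prediction.
We control the labels by a second moment computation in the style of Erd\H{o}s and R\'enyi \cite{ER65}, combined with the bound of Diaconis and Shahshahani \cite{DS81}.

\subsection{Outline and notation}

Section~\ref{sec:back} collects background.
Theorems~\ref{thm:int}, \ref{thm:ud} and \ref{thm:sharp} are proved in Sections~\ref{sec:int}, \ref{sec:ud} and \ref{sec:sharp}, and the applications in Section~\ref{sec:ex}.
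Kernels act on measures from the right and on functions from the left.
We write $\Sk(S)$ for the space of c\`adl\`ag paths from $[0,\infty)$ to $S$ with the $J_1$ topology, and $\Rightarrow$ for convergence in distribution.

\section{Background}\label{sec:back}

\subsection{The boundary}

We use the following form of Choquet's theorem.

\begin{prop}[\cite{Dyn78,Win85}]\label{prop:choquet}
The boundary $E$ is a standard Borel space. Every coherent system $x$ is the barycenter of a unique law $\mu$ on $E$, in the sense that $x_k=\mu\Lambda_{\infty,k}$ for all $k$.
\end{prop}

Put $x\Phi_t=(x_kP_k(t))_{k\ge0}$.
Then $P(t)(x,\cdot)$ is the law on $E$ with barycenter $x\Phi_t$.
Call $(\xi_0,\xi_1,\dots;\xi_\infty)$ a \emph{Gibbs sequence} if $\xi_\infty\in E$ and, for each $N$, the sequence $\xi_\infty,\xi_N,\dots,\xi_0$ is a Markov chain with kernels $\Lambda_{\infty,N},\Lambda_N,\dots,\Lambda_1$.
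The next lemma is classical.

\begin{lemma}\label{lem:rev}
For a Gibbs sequence and a bounded measurable $f$ on $E_k$, we have $(\Lambda_{n,k}f)(\xi_n)\to(\Lambda_{\infty,k}f)(\xi_\infty)$ almost surely.
\end{lemma}

\begin{proof}
Condition on $\xi_\infty=x$.
The left side is the backward martingale $\Ex[f(\xi_k)\mid\xi_m,\,m\ge n]$, so it suffices to show that the tail $\sigma$-field is trivial.
Conditioning on a nontrivial tail event, or on its complement, preserves the backward transitions and so gives a coherent system.
Both systems equal $x$ by extremality.
Hence the conditioning does not change the law of the sequence, which is absurd.
\end{proof}

Suppose that the family is Feller.
For $f\in C_0(E_k)$, the function $f^o(x)=\int f\,dx_k$ is continuous and affine on $\Omega$.
The map $(x,t)\mapsto x\Phi_t$ is defined and continuous on $\Omega\times[0,\infty)$, because $f^o(x\Phi_t)=(P_k(t)f)^o(x)$.
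Let $\Omega_0=\{x\in\Omega:x_k\Lambda_k=x_{k-1}\text{ for all }k\}$.
This set is compact and convex, and it contains all accumulation points of $\iota(E_n)$ as $n\to\infty$.
Its extreme points are $0$ and the points of $E$.
So $E$ is a $G_\delta$ subset of $\Omega$, and hence a Polish space.

\begin{lemma}\label{lem:bauer}
Let $\nu_j$ be laws on $\Omega$, carried either by $E$ or by $\iota(E_{n_j})$ with $n_j\to\infty$.
If their barycenters converge to $x\in E$, then $\nu_j\to\delta_x$ weakly.
\end{lemma}

\begin{proof}
A limit point is carried by $\Omega_0$ and has the extreme point $x$ as its barycenter, so it equals $\delta_x$.
\end{proof}

\subsection{Multilevel couplings}

Let $B_0,\dots,B_N$ be standard Borel spaces and $L_k$ a kernel from $B_k$ to $B_{k-1}$.
Let $\Gamma_k(b,\cdot)$ be the law of $(b_0,\dots,b_k)$ when $b_k=b$ and $b_{k-1},\dots,b_0$ are sampled successively with $L_k,\dots,L_1$.
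We include the proof of the following known construction \cite{DF90,BF14}, since we need it on general spaces.

\begin{lemma}\label{lem:DF}
For $1\le j\le m$, let $Q_k^j$ be kernels on $B_k$ with $Q_k^jL_k=L_kQ^j_{k-1}$.
For any law $\nu$ on $B_N$, there is an array $(\xi_k(j))_{0\le k\le N,\,0\le j\le m}$ with $\xi_N(0)\sim\nu$ such that, for each $k$:
\begin{enumerate}[label=(\roman*)]
\item $(\xi_k(j))_j$ is a Markov chain with kernels $Q_k^j$;
\item given $\xi_k(0),\dots,\xi_k(j)$, the law of $(\xi_0(j),\dots,\xi_k(j))$ is $\Gamma_k(\xi_k(j),\cdot)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the index $j$ from the kernels. By disintegration \cite[Theorem 1.25]{Kal17}, there are kernels $R_k$ with
\[
Q_k(b,db')\,L_k(b',da')=(Q_kL_k)(b,da')\,R_k(b,a';db').
\]
Define $\widehat Q_k$ on $B_0\times\dots\times B_k$ recursively, starting from $\widehat Q_0=Q_0$.
The coordinates $0,\dots,k-1$ move by $\widehat Q_{k-1}$.
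Then coordinate $k$ moves from $b$ according to $R_k(b,a';\cdot)$, where $a'$ is the new value of coordinate $k-1$.

We claim that $\Gamma_k\widehat Q_k=Q_k\Gamma_k$.
Assume this for $k-1$, and start from $\Gamma_k(b,\cdot)$.
The new coordinates $0,\dots,k-1$ have law $(L_kQ_{k-1}\Gamma_{k-1})(b,\cdot)=(Q_kL_k\Gamma_{k-1})(b,\cdot)$.
By the definition of $R_k$, adding the last coordinate gives $(Q_k\Gamma_k)(b,\cdot)$, as claimed.

Now run the chain with kernels $\widehat Q^j_N$ from $\nu\Gamma_N$.
Its coordinates $0,\dots,k$ form a chain with kernels $\widehat Q_k^j$.
The claim gives (i) and (ii) together, by induction on $j$.
\end{proof}

\subsection{Tightness criteria}

Let $Z_n$ be processes with paths in $\Sk(\Omega)$. We use three standard criteria.
\begin{enumerate}[label=(T\arabic*),leftmargin=1.5cm]
\item \cite[Theorem 3.1]{Jak86} The $Z_n$ are tight if $\phi(Z_n)$ is tight for every $\phi$ in a linear subspace of $C(\Omega)$ that separates points.
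\item \cite{Ald78} The $Z_n$ are tight if $\rho(Z_n(\tau_n),Z_n(\tau_n+\delta_n))\to0$ in probability for all uniformly bounded stopping times $\tau_n$ and all $\delta_n\downarrow0$.
\item \cite[Sections 12, 13 and 16]{Bil99} For a real path $z$ and a set of times $J$, put
\[
w_J(z,\delta)=\sup\big\{|z(t)-z(t_1)|\wedge|z(t_2)-z(t)|\ :\ t_1\le t\le t_2\text{ in }J,\ t_2-t_1<\delta\big\}.
\]
Uniformly bounded c\`adl\`ag processes $\xi_n$ are tight if $\sup_{t\le\delta}|\xi_n(t)-\xi_n(0)|$ and $w_{[0,t_0]}(\xi_n,\delta)$, for each $t_0$, tend to $0$ in probability as $n\to\infty$ and then $\delta\to0$.
\end{enumerate}

\section{Intertwined processes}\label{sec:int}

\subsection{The almost sure limit}

\begin{proof}[Proof of Theorem~\ref{thm:int}, item 1]
Every standard Borel space is isomorphic to a compact metric space.
We use such topologies in this proof only.
Let $\mathcal X$ be the product of one copy of $E_n$ for each pair $(n,t)$ and one copy of $E$ for each $t$.
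Write $Y_n(t)$ and $F(t)$ for the coordinates.
The Radon probability measures on $\mathcal X$ form a weakly compact set.
We impose the following constraints on them:
\begin{itemize}
\item each finite-dimensional distribution of each $Y_n$, and of $F$, is the required one;
\item for each $t$ and $N$, the vector $(Y_0(t),\dots,Y_N(t),F(t))$ has the law that it has in a Gibbs sequence with $\xi_\infty\sim\mu P(t)$.
\end{itemize}
Each constraint prescribes the law of finitely many coordinates, so it is closed.
Finitely many constraints involve finitely many times and finitely many levels $E_0,\dots,E_N,E$.
They can be met by Lemma~\ref{lem:DF}, with $E$ as the top level.
By compactness, all constraints can be met at once.
Then $(Y_0(t),Y_1(t),\dots;F(t))$ is a Gibbs sequence for every $t$, and Lemma~\ref{lem:rev} applies.
\end{proof}

\subsection{Identification of the limit}

For the rest of this section the family is Feller. Write $Z_n=\iota(Y_n)$ and $Z_\infty=F$.
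By intertwining,
\begin{equation}\label{eq:bary}
\Ex\big[f^o(Z_n(t+s))\mid Z_n(r),\,r\le t\big]=f^o(Z_n(t)\Phi_s),\qquad f\in C_0(E_k),\ n\le\infty .
\end{equation}

We first regularize $F$.
If $f=\int_0^\infty e^{-s}P_k(s)g\,ds$ with $0\le g\in C_0(E_k)$, then $e^{-t}f^o(F(t))$ is a bounded supermartingale.
Countably many such functions $f^o$ separate the points of $\Omega$.
Hence $F$ almost surely has left and right limits in $\Omega$ along the rationals.
Lemma~\ref{lem:bauer} gives $P(s)(x,\cdot)\to\delta_x$ as $s\downarrow0$, so the process of right limits is a c\`adl\`ag version of $F$.

\begin{lemma}\label{lem:id}
Let $t_1<\dots<t_m$, and let $(Z(t_j))_j$ be a limit in distribution of $(Z_n(t_j))_j$ along a subsequence.
If each $Z(t_j)$ lies in $E$ almost surely, then $(Z(t_j))_j$ is a Markov chain with kernels $P(t_{j+1}-t_j)$.
\end{lemma}

\begin{proof}
Multiply \eqref{eq:bary} by a continuous function of $Z_n(t_1),\dots,Z_n(t_j)$, take expectations and pass to the limit.
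This shows that the conditional law of $Z(t_{j+1})$ given the earlier values has barycenter $Z(t_j)\Phi_{t_{j+1}-t_j}$.
It is carried by $E$, so Proposition~\ref{prop:choquet} identifies it.
\end{proof}

Let $\mathcal H$ be the span of the functions $f^o$, where $k\ge0$ and $f$ is in the domain of the generator of $P_k(t)$.
It separates the points of $\Omega$.
Fix $\phi\in\mathcal H$ and put $\xi_n=\phi(Z_n)$.
By \eqref{eq:bary}, there is a constant $C$, independent of $n\le\infty$, such that
\begin{equation}\label{eq:semi}
\xi_n\text{ is the sum of a martingale and an adapted $C$-Lipschitz process started at }0.
\end{equation}
Doob's inequality then gives
\begin{equation}\label{eq:doob}
\Big\|\sup_{a\le t\le b}|\xi_n(t)-\xi_n(a)|\Big\|_{L^4}\le\tfrac43\|\xi_n(b)-\xi_n(a)\|_{L^4}+3C(b-a).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:int}, item 2]
The stated condition is clearly necessary.
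It is sufficient by Lemma~\ref{lem:id} and the compactness of $\Omega$.

Suppose that it holds and that $F$ is continuous.
Take a partition $(t_i)$ of a bounded time interval, and put $V_i=\xi_\infty(t_{i+1})-\xi_\infty(t_i)$.
By \eqref{eq:doob} and the finite-dimensional convergence, there is a constant $C'$ such that
\[
\limsup_{n\to\infty}\Ex\Big[\max_i\sup_{t_i\le t\le t_{i+1}}|\xi_n(t)-\xi_n(t_i)|^4\Big]\le C'\sum_i\big(\Ex V_i^4+(t_{i+1}-t_i)^4\big).
\]
Now $\sum V_i^4\le\max V_i^2\cdot\sum V_i^2$.
As the mesh tends to $0$, the first factor tends to $0$ boundedly, by continuity.
The second is bounded in $L^2$, by \eqref{eq:semi} and Burkholder's inequality.
So the right side above tends to $0$, and $\xi_n$ is tight.
By (T1) the $Z_n$ are tight, and their limit is $F$.
\end{proof}

\subsection{Convergence in the Skorokhod space}

\begin{proof}[Proof of Theorem~\ref{thm:int}, item 3]
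Assume (K). Fix $t_0$ and $\eps$, and let $K$ be the corresponding compact set.
We claim that there are $\eta>0$ and $n_0$ such that
\[
\Ex_u\big[\rho(Z_n(\delta),\iota(u))\big]\le\eps\qquad\text{whenever }n\ge n_0,\ u\in E_n,\ \rho(\iota(u),K)\le\eta,\ \delta\le\eta .
\]
Otherwise there is a sequence of violations with $n_j\to\infty$, $\delta_j\to0$ and $\iota(u_j)\to x\in K$.
The law of $Z_{n_j}(\delta_j)$ started from $u_j$ has barycenter $\iota(u_j)\Phi_{\delta_j}$, which tends to $x$.
This contradicts Lemma~\ref{lem:bauer}.

By the claim and the strong Markov property,
\[
\limsup_{n\to\infty}\Ex\,\rho(Z_n(\tau_n),Z_n(\tau_n+\delta_n))\le2\eps
\]
for all stopping times $\tau_n\le t_0$ and all $\delta_n\downarrow0$.
So the $Z_n$ are tight, by (T2).

Let $Z$ be a limit point.
The set of paths that stay within distance $\eta$ of $K$ on $[0,t_0)$ is closed in $\Sk(\Omega)$.
Letting $\eta\downarrow0$, we see that $Z$ stays in $K$ on $[0,t_0)$ with probability at least $1-\eps$.
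Since $t_0$ and $\eps$ are arbitrary, $Z$ has paths in $\Sk(E)$.
Lemma~\ref{lem:id} applies at time $0$ and at all times where $Z$ is almost surely continuous.
By right continuity, $Z$ has the law of $F$.

Conversely, suppose that $Z_n\Rightarrow F$ and that $F$ has paths in $\Sk(E)$.
Since $E$ is Polish, the law of $F$ is tight in $\Sk(E)$.
So there is a compact $K\subset E$ that contains $F([0,t_0+1])$ with probability at least $1-\eps$ \cite[Chapter 3, Remark 7.3]{EK86}.
If $z_n\to z$ in $\Sk(\Omega)$ and $z([0,t_0+1])\subset K$, then $\sup_{t\le t_0}\rho(z_n(t),K)\to0$.
Skorokhod's representation theorem now gives (K).
\end{proof}

\begin{remark}\label{rem:L}
In \cite{FRL} the sets $E_n$ are finite, and one is given a compact metric space $E'$, a map $\iota'\colon\bigsqcup E_n\to E'$ and functions $d_s^o\in C(E')$ such that:
(L1) each point of $E'$ is a limit of points $\iota'(u_n)$ with $u_n\in E_n$;
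(L2) the $d_s^o$ span a dense subspace of $C(E')$;
(L3) $\max_{E_n}|d_s-d_s^o\circ\iota'|\to0$ for each $s$.

The map $y\mapsto(d_s^o(y))_s$ then identifies $E'$ with the set of accumulation points of $\iota(E_n)$.
This set contains $E$, by Lemma~\ref{lem:rev}.
By (L2), a law on $E'$ is determined by its barycenter, so Proposition~\ref{prop:choquet} forces $E'=E$.
Hence $E$ is compact and $\max_{u\in E_n}\rho(\iota(u),\iota'(u))\to0$.
In particular, (K) holds with $K=E$, for all initial conditions.
\end{remark}

\section{Up-down chains}\label{sec:ud}

\subsection{A death process}

Assumption (C) says that $A_n=c_n(U_nD_{n+1}-I)=c_{n-1}(D_nU_{n-1}-I)$ for $n\ge1$, and we have $A_0=0$.
The chains are therefore intertwined in both directions:
\begin{equation}\label{eq:both}
A_nD_{n,k}=D_{n,k}A_k,\qquad A_kU_{k,n}=U_{k,n}A_n,\qquad k\le n .
\end{equation}

We can realize $Y_n$ by performing the steps of $X_n$ at the times of a Poisson process of rate $c_n$.
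Then $X_n(\lfloor c_nt\rfloor)=Y_n(\lambda_n(t))$, where $\lambda_n$ is the piecewise linear bijection sending $m/c_n$ to the $m$-th Poisson time.
If $c_n\to\infty$, then $\lambda_n$ tends to the identity locally uniformly, in probability.
So Skorokhod convergence of $\iota(X_n(\lfloor c_n\,\cdot\rfloor))$ is equivalent to that of $\iota(Y_n)$.

For the rest of this section, assume that $\sum1/c_n<\infty$.
We write $T_n=I+A_n/\gamma_n$, where $\gamma_n=c_n$ for the up-down chain and $\gamma_n=c_{n-1}$ for the down-up chain.

\begin{lemma}\label{lem:death}
Let $q^n_k(m)$ be the probability of being at $k$ after $m$ steps, for the chain that starts at $n$, moves from $j$ to $j-1$ with probability $c_{j-1}/\gamma_n$, and otherwise stays put. Then
\begin{equation}\label{eq:death}
T_n^m=\sum_{k=0}^nq_k^n(m)\,D_{n,k}U_{k,n}.
\end{equation}
If $m_n/\gamma_n\to t>0$, then $\sum_k|q_k^n(m_n)-q_k(t)|\to0$.
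Both statements hold for $P_n(t)$, with the continuous-time death process started at $n$.
\end{lemma}

\begin{proof}
Put $R_k=D_{n,k}U_{k,n}$, so that $R_n=I$. By \eqref{eq:both},
\[
A_nR_k=D_{n,k}A_kU_{k,n}=c_{k-1}(R_{k-1}-R_k),
\]
where the right side is $0$ for $k=0$.
This gives \eqref{eq:death} by induction on $m$, and its continuous-time version by exponentiating.

The hitting time of $k$, divided by $\gamma_n$, is a sum of independent rescaled geometric variables with means $1/c_j$, for $k\le j<n$.
The $j$-th term converges in law to $e_j/c_j$, and the means are summable.
So the sum converges in law to $\zeta_k$, which has no atoms.
Hence $q^n_k(m_n)\to q_k(t)$ for each $k$, and Scheff\'e's lemma concludes.
In continuous time, the hitting time has the law of $\zeta_k-\zeta_n$.
\end{proof}

\subsection{The limit of the up-steps}

\begin{lemma}\label{lem:up}
There are kernels $U_{k,\infty}$ from $\St_k$ to $E$ such that, for $n\ge k$ and $s\in\St_k$,
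\begin{equation}\label{eq:up}
\big\|(U_{k,\infty}\Lambda_{\infty,n})(s,\cdot)-U_{k,n}(s,\cdot)\big\|\le c_{k-1}\sum_{i\ge n}\frac1{c_i}.
\end{equation}
They satisfy $U_{k,\infty}=U_{k,n}U_{n,\infty}$ and $P_k(t)U_{k,\infty}=U_{k,\infty}P(t)$.
\end{lemma}

\begin{proof}
Using $U_iD_{i+1}=I+A_i/c_i$ and \eqref{eq:both} repeatedly, we find that
\[
U_{k,N}D_{N,n}=\prod_{i=n}^{N-1}\Big(I+\frac{A_k}{c_i}\Big)\,U_{k,n},\qquad k\le n\le N .
\]
The $i$-th factor is a stochastic matrix whose rows are within distance $c_{k-1}/c_i$ of those of $I$.
So the product converges as $N\to\infty$, to a stochastic matrix $G_{k,n}$.
For each $s$, the limits of $(U_{k,N}D_{N,n})(s,\cdot)$, $n\ge0$, form a coherent system.
Let $U_{k,\infty}(s,\cdot)$ be the law on $E$ with this barycenter. Then
\[
U_{k,\infty}\Lambda_{\infty,n}=\lim_{N\to\infty}U_{k,N}D_{N,n}=G_{k,n}U_{k,n},\qquad n\ge k,
\]
which gives \eqref{eq:up}.
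By Proposition~\ref{prop:choquet}, the last two identities can be checked after multiplying by $\Lambda_{\infty,j}$ for large $j$.
They then follow from this display and \eqref{eq:both}.
\end{proof}

Lemma~\ref{lem:rev} shows that, for any law $\nu$ on $E$, the image under $\iota$ of $\nu\Lambda_{\infty,n}$ converges to $\nu$.
With \eqref{eq:up}, this proves the first assertion of Theorem~\ref{thm:ud}.

\begin{proof}[Proof of Theorem~\ref{thm:ud}, items 1 and 2]
Let $\mu_n=\Law(X_n(0))$ and $x_k=\lim_n\mu_nD_{n,k}$.
Then $x$ is coherent, and it is the barycenter of $\mu$.
Let $m_n/\gamma_n\to t>0$, and define a law on $E$ by
\[
\nu=\sum_kq_k(t)\,x_kU_{k,\infty}.
\]
Lemma~\ref{lem:death} and \eqref{eq:up} give $\|\mu_nT_n^{m_n}-\nu\Lambda_{\infty,n}\|\to0$.
Multiplying by $D_{n,j}$, we get
\[
\nu\Lambda_{\infty,j}=\lim_n\mu_nD_{n,j}(I+A_j/\gamma_n)^{m_n}=x_jP_j(t).
\]
So $\nu=\mu P(t)$, which proves \eqref{eq:tv}.
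Taking $x\in E$ and $\mu_n=x_n$ proves \eqref{eq:kernel}.
Continuity in total variation follows, since
\[
\|P(t)(x,\cdot)-P(t)(y,\cdot)\|\le\sum_kq_k(t)\|x_k-y_k\|.
\]

By \eqref{eq:tv}, $\iota(X_n(m_n))$ converges in distribution to the law $\mu P(t)$, which is carried by $E$.
Identity \eqref{eq:bary} holds for the discrete chains with $P_k(s)$ replaced by a power of $I+A_k/\gamma_n$, and these powers converge to $P_k(s)$.
So the proof of Lemma~\ref{lem:id} applies.
It gives finite-dimensional convergence at positive times, and also at time $0$ if $\iota(X_n(0))\Rightarrow\mu$.
The same argument works for $Y_n$.
The last assertion then follows from item 2 of Theorem~\ref{thm:int} and the time change.
\end{proof}

\begin{remark}
If one step of $X_n$ changes each density $d_s$ by $O_s(c_n^{-1/2})$, then $F$ is continuous.
Indeed, Burkholder's inequality bounds the fourth moment of an increment of $d_s$ over $j\le c_n$ steps by $O_s((j/c_n)^2)$.
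This bound passes to the limit, and Kolmogorov's criterion applies.
\end{remark}

\subsection{Mixing profiles}

The continuity of the profiles comes from the following inequality.

\begin{lemma}\label{lem:harnack}
For $0<t'<t$ and $x\in E$, we have $P(t')(x,\cdot)\ge\dfrac{q_0(t')}{q_0(t)}\,P(t)(x,\cdot)$.
\end{lemma}

\begin{proof}
For $k\ge1$, the function $c_{k-1}q_k$, extended by $0$ on $(-\infty,0]$, is the density of $\zeta_{k-1}$.
It is positive on $(0,\infty)$.
It is also log-concave, because log-concave laws are closed under convolution and weak limits.
So, with $\delta=t-t'$, the ratio $q_k(s-\delta)/q_k(s)$ is nondecreasing in $s>0$. Therefore
\begin{align*}
q_{k-1}(t')&=c_{k-1}\int_0^tq_k(s-\delta)\,e^{-c_{k-2}(t-s)}\,ds\\
&\le\frac{q_k(t')}{q_k(t)}\,c_{k-1}\int_0^tq_k(s)\,e^{-c_{k-2}(t-s)}\,ds=\frac{q_k(t')}{q_k(t)}\,q_{k-1}(t).
\end{align*}
Thus $q_k(t')/q_k(t)$ is nondecreasing in $k$, and the claim follows from \eqref{eq:kernel}.
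\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ud}, item 3]
Both distances are at most $1$, convex in the first argument, and contracted by kernels.
They are jointly lower semicontinuous under weak convergence.
On a finite set, they are continuous in the first argument.

By Lemma~\ref{lem:up} and $A_0=0$, the law $M$ is stationary and $M\Lambda_{\infty,n}=M_n$.
The term $k=0$ of \eqref{eq:kernel} is $q_0(t)M$, so $\Delta_F(t)\le1-q_0(t)=\Pb(\zeta_0>t)$.
In particular, the stationary law is unique.
Contraction, Lemma~\ref{lem:harnack} and convexity give
\[
0\le\Delta_F(t')-\Delta_F(t)\le1-q_0(t')/q_0(t),\qquad 0<t'<t,
\]
so $\Delta_F$ is continuous.

Let $m_n/\gamma_n\to t>0$.
For $x\in E$, convexity gives $\Delta_n(m_n)\ge\dist(x_nT_n^{m_n},M_n)$.
The images of these two laws under $\iota$ converge to $P(t)(x,\cdot)$ and $M$.
Hence $\liminf\Delta_n(m_n)\ge\Delta_F(t)$.

For the upper bound, fix $0<\delta<t$, and put $l_n=\lfloor\gamma_n\delta\rfloor$.
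Let $u_n$ attain the maximum in $\Delta_n(m_n)$.
We may pass to a subsequence along which $\Delta_n(m_n)$ tends to its upper limit and $\iota(u_n)$ tends to a coherent system $x$.
Apply \eqref{eq:death} to the last $l_n$ steps, and recall that $M_kU_{k,n}=M_n$. This gives
\[
\Delta_n(m_n)\le\sum_kq^n_k(l_n)\,\dist\big((T_n^{m_n-l_n}D_{n,k})(u_n,\cdot),\,M_k\big).
\]
For fixed $k$, the law inside the distance converges to $x_kP_k(t-\delta)$.
By Proposition~\ref{prop:choquet}, this limit is a mixture of laws $(P(t-\delta)\Lambda_{\infty,k})(y,\cdot)$ with $y\in E$.
So its distance to $M_k$ is at most $\Delta_F(t-\delta)$.
The weights converge in $\ell^1$ by Lemma~\ref{lem:death}, and we conclude that $\limsup\Delta_n(m_n)\le\Delta_F(t-\delta)$.
Now let $\delta\downarrow0$.
\end{proof}

\section{The two thresholds}\label{sec:sharp}

We now prove Theorem~\ref{thm:sharp}.
The sufficiency in its first item is part of Theorem~\ref{thm:ud}.
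The other three implications are proved in turn.

\subsection{Skorokhod convergence when $\beta_n\to0$}

Suppose that $\beta_n\to0$. Then $\sum1/c_n<\infty$, and
\[
\eps_n:=c_{n-1}\sum_{i\ge n}\frac1{c_i}=\beta_n+\beta_n\beta_{n+1}+\cdots\longrightarrow0 .
\]
Take admissible initial conditions with limit $\mu$.
The finite-dimensional distributions of $\iota(Y_n)$ converge to those of $F$.
By (T1), it remains to show that $\xi_n=\phi(\iota(Y_n))$ is tight for each $\phi\in\mathcal H$.

For large $n$ and $x\in E$, we have $\phi(x)=\sum_ux_n(u)\phi(\iota(u))$.
So $|\phi(x)-\phi(\iota(u))|\le2\|\phi\|_\infty(1-x_n(u))$, and \eqref{eq:up} with $k=n$ gives
\begin{equation}\label{eq:local}
\int|\phi(x)-\phi(\iota(u))|\,U_{n,\infty}(u,dx)\le2\|\phi\|_\infty\,\eps_n,\qquad u\in\St_n .
\end{equation}

By \eqref{eq:doob} and the right continuity of $F$, the oscillation of $\xi_n$ on $[0,2a]$ tends to $0$ in probability as $n\to\infty$ and then $a\to0$.
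In view of (T3), it suffices to control $w_{[a,t_0]}(\xi_n,\delta)$ for fixed $0<a<t_0$.

Fix $\eps,\delta>0$.
Let $J\subset[a,t_0]$ be a finite set that contains $t_0$ and all points $a+j\delta\le t_0$, $j\ge0$.
Apply Lemma~\ref{lem:DF} to the relation $P_n(t)U_{n,\infty}=U_{n,\infty}P(t)$ on the grid $J$.
This couples $Y_n$ with a boundary process $F_n$ so that, given the values of $Y_n$ at the grid times up to $t$, the law of $F_n(t)$ is $U_{n,\infty}(Y_n(t),\cdot)$.
By Lemmas~\ref{lem:death} and~\ref{lem:up}, the law of $F_n(a)$, which does not depend on $J$, converges to $\mu P(a)$ in total variation.

Let $\tau_0=a$.
Let $\tau_{i+1}$ be the first grid time $t>\tau_i$, if there is one, such that $t\in a+\delta\mathbb Z$ or $|\xi_n(t)-\xi_n(\tau_i)|>\eps$.
By \eqref{eq:semi} and optional stopping, $\Ex\sum_i(\xi_n(\tau_{i+1})-\xi_n(\tau_i))^2$ is bounded uniformly in $n$ and $J$.
Hence so is the expected number of the $\tau_i$.
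Whether a grid time $t$ is one of them depends only on the values of $Y_n$ at the grid times up to $t$.
So \eqref{eq:local} gives
\[
\Ex\sum_i|\phi(F_n(\tau_i))-\xi_n(\tau_i)|\le C''\eps_n ,
\]
with $C''$ independent of $n$ and $J$.

Suppose that every term of this sum is at most $\eps$.
For $t\in J$, let $\tau(t)$ be the last $\tau_i\le t$.
The map $\tau$ is nondecreasing, $t-\delta<\tau(t)\le t$, and $|\xi_n(t)-\phi(F_n(\tau(t)))|\le2\eps$.
Hence $w_J(\xi_n,\delta)\le w_J(\phi(F_n),2\delta)+4\eps$. It follows that
\[
\Pb\big(w_J(\xi_n,\delta)>5\eps\big)\le\Pb\big(w_{[a,t_0]}(\phi(F),2\delta)>\eps\big)+o(1)\qquad\text{as }n\to\infty,
\]
uniformly in $J$.
Let $J$ increase to a dense set, then let $n\to\infty$, and finally let $\delta\to0$.
Since $F$ is c\`adl\`ag, the right side tends to $0$, and tightness follows.

\subsection{A counterexample when $\sum1/c_n=\infty$}

Both of our examples are built one level at a time.
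Once $U_{n-1}$ and $D_n$ are chosen, (C) prescribes the stochastic matrix $T_n=\beta_nD_nU_{n-1}+(1-\beta_n)I$.
Any factorization $T_n=U_nD_{n+1}$ into stochastic matrices, through a finite set, is then a valid next level.
We reuse names for states on different levels, which are formally distinct copies.

In both examples $\St_1$ contains two states $+$ and $-$, and $M_1$ is uniform.
Let $h=d_+-d_-$.
Since $A_1h=-h$, identity \eqref{eq:both} gives
\begin{equation}\label{eq:h}
T_nh=(1-1/c_n)\,h\qquad\text{on }\St_n .
\end{equation}
Note also that
\begin{equation}\label{eq:row}
A_{n+1}(x,\cdot)=c_n\big(U_n(x,\cdot)-\delta_x\big)\qquad\text{whenever }D_{n+1}(x,\cdot)=\delta_x .
\end{equation}
If moreover $U_n(x,\cdot)=T_n(x,\cdot)$, then $A_{n+1}(x,\cdot)=A_n(x,\cdot)$.

Suppose that $\sum1/c_n=\infty$.
Split $\{2,3,\dots\}$ into consecutive finite blocks such that the sum of $1/c_{j-1}$ over the $i$-th block tends to infinity with $i$.
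For $n\ge1$, let $\St_n=\{+,-,u_2,\dots,u_n\}$, and set
\begin{align*}
U_n(\pm,\cdot)&=T_n(\pm,\cdot), & D_{n+1}(\pm,\cdot)&=\delta_\pm,\\
U_n(u_j,\cdot)&=\delta_{u_j}, & D_{n+1}(u_j,\cdot)&=T_n(u_j,\cdot)\qquad(2\le j\le n).
\end{align*}
Finally, let $D_{n+1}(u_{n+1},\cdot)$ be $\delta_+$ if $n+1$ starts a block, and $\delta_{u_n}$ otherwise.
By \eqref{eq:row}, the chain flips between $+$ and $-$ at rate $1/2$ on every level and never leaves this pair.
Hence $U_nD_{n+1}=T_n$, and (C) holds.

The coherent systems $x^\pm=(\delta_\varnothing,\delta_\pm,\delta_\pm,\dots)$ are extreme, and $F$ flips between them at rate $1/2$.
Start $X_n$ from $u_n\in\St_n$.
Down-steps from this state follow $u_{n-1},u_{n-2},\dots$ to the start of its block, and then stay at $+$.
So $\iota(u_n)\to x^+$, and the initial conditions are admissible.
For the same reason $h(u_j)=1$ on level $j$.
By \eqref{eq:h}, it follows that $h(u_j)>0$ on every level $n\ge j$.

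By \eqref{eq:both}, we have $A_n(u_j,\cdot)=(A_jU_{j,n})(u_j,\cdot)$.
So $Y_n$ leaves $u_j$ at rate $c_{j-1}$, and it jumps to $u_{j-1}$ unless $j$ starts a block.
If $n$ ends a block, the time that $Y_n$ spends in the corresponding states is a sum of independent exponential variables.
The mean of this sum tends to infinity, and its variance is at most its mean.
Therefore $\Pb(h(X_n(\lfloor c_nt\rfloor))>0)\to1$ along these $n$.
But $h$ equals $-1$ at $x^-$, and $\Pb(F(t)=x^-)=(1-e^{-t})/2>0$.
So even the one-dimensional distributions do not converge to those of $F$.

\subsection{A counterexample when $\beta_n\not\to0$}

The idea is to route certain jumps of $h$ through an intermediate value on one level, and to remove this value on the next.

Choose $\kappa\in(0,1/4)$ such that $\beta_n\ge4\kappa$ for infinitely many $n$.
Choose indices $n_i$ with
\[
n_{i+1}\ge n_i+2,\qquad c_{n_1}\ge2,\qquad \beta_{n_i+1}\ge4\kappa,\qquad \sum_i1/c_{n_i}<\infty .
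\]
Let $\St_1=\{+,-,o\}$.
Each new level has the form $\St_{n+1}=\St_n\sqcup W$.
We choose laws $\nu_w$ on $\St_n$ for $w\in W$, and weights $r(x,w)\ge0$ with $\sum_wr(x,w)\nu_w\le T_n(x,\cdot)$.
For $x,y\in\St_n$ and $w\in W$, we then set
\begin{align*}
D_{n+1}(x,\cdot)&=\delta_x, & D_{n+1}(w,\cdot)&=\nu_w,\\
U_n(x,w)&=r(x,w), & U_n(x,y)&=T_n(x,y)-\sum_wr(x,w)\nu_w(y).
\end{align*}
Clearly $U_nD_{n+1}=T_n$.
The values of $h$ on old states do not change, and $h(w)=\int h\,d\nu_w$.
Weights that we do not mention are zero.
We will always have $r(\pm,\cdot)=0$ and $\nu_w(o)=0$.
By \eqref{eq:row}, on every level the chain then jumps from $\pm$ to each of $\mp$ and $o$ at rate $1/3$, and it leaves $o$ at total rate $2/3$.

Let $B_n$ be the support of $M_n$.
It is closed under $T_n$, and $B_{n+1}$ consists of the states reached from $B_n$ by $U_n$.
Put $B_n^0=B_n\setminus\{+,-\}$, and call level $n$ \emph{clean} if $h=0$ on $B_n^0$.
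Level $1$ is clean.
Unless $n\in\{n_i,n_i+1\}$ for some $i$, we take $W=\emptyset$.
Then $M_{n+1}=M_n$, and cleanliness is preserved.
\medskip

\noindent\emph{Splitting.}
Let $n=n_i$ be clean.
By \eqref{eq:h}, we have $T_n(z,+)=T_n(z,-)$ for $z\in B_n^0$.
Take $W=\{a^+,a^-\}$, with
\[
\nu_{a^\pm}=\tfrac{1\pm\kappa}2\,\delta_++\tfrac{1\mp\kappa}2\,\delta_-,\qquad r(z,a^\pm)=T_n(z,+)\quad(z\in B_n^0).
\]
Then $h(a^\pm)=\pm\kappa$, and $U_n(z,\pm)=0$ for $z\in B_n^0$.
So the stationary chain on level $n+1$ can enter $\{+,-\}$ only from $a^+$ or $a^-$.
\medskip

\noindent\emph{Merging.}
Keep $n=n_i$ and put $\beta=\beta_{n+1}$.
We have $T_{n+1}(z,a^+)=T_{n+1}(z,a^-)$ for $z\in B_n^0$, and
\[
T_{n+1}(a^\pm,\cdot)=(1-\beta)\delta_{a^\pm}+\beta\,\nu_{a^\pm}T_n .
\]
The measure $\nu_{a^\pm}T_n$ is carried by $\{+,-,o\}$.
Since $T_n(\mp,\mp)=1-2/(3c_n)\ge2/3$, we get
\[
T_{n+1}(a^\pm,\mp)\ge\beta\cdot\tfrac{1-\kappa}2\cdot\tfrac23\ge\tfrac\beta4\ge\kappa .
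\]
We may therefore take $W=\{w^0,w^+,w^-\}$, with
\begin{align*}
\nu_{w^0}&=\tfrac12(\delta_{a^+}+\delta_{a^-}), & r(z,w^0)&=2T_{n+1}(z,a^+)\quad(z\in B_n^0),\\
\nu_{w^\pm}&=\frac{\delta_{a^\pm}+\kappa\,\delta_\mp}{1+\kappa}, & r(a^\pm,w^\pm)&=(1-\beta)(1+\kappa).
\end{align*}
The function $h$ vanishes at the three new states, and no up-step leads from $B_{n+1}$ to $a^\pm$.
So level $n+2$ is clean, and the construction can continue.
\medskip

We always have $M_{n+1}(+)\ge M_n(+)(1-2/(3c_n))$, and $M_{n+1}=M_n$ when $W=\emptyset$.
By the choice of the $n_i$, this gives $b:=\inf_nM_n(+)>0$.
For the stationary chain $Y_n$,
\begin{align*}
\Pb\big(Y_n(0)\notin\{+,-\},\,Y_n(1)\in\{+,-\}\big)&=\Pb\big(Y_n(0)\in\{+,-\},\,Y_n(1)\notin\{+,-\}\big)\\
&\ge\Pb\big(Y_n(0)=+,\,Y_n(1)=o\big)\ \ge\ \tfrac b3\,e^{-2/3}.
\end{align*}
So for $n=n_i+1$, the process $|h(Y_n)|$ takes the value $\kappa$ during $[0,1]$ with probability bounded away from $0$.
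For $n=n_i$, it takes only the values $0$ and $1$.

If $h(Y_n)$ converged in $\Sk(\mathbb R)$, the second fact would force the limit to take values in $\{-1,0,1\}$.
The supremum over $[0,1]$ of the distance from $h(Y_n)$ to this set would then tend to $0$ in probability, contradicting the first fact.
This completes the proof of Theorem~\ref{thm:sharp}.
By Remark~\ref{rem:L} and Theorem~\ref{thm:int}, neither example admits a limiting space satisfying (L1)--(L3).

\section{Examples}\label{sec:ex}

\subsection{The Aldous chain on cladograms}

Let $(C_m)_{m\ge0}$ be the Aldous chain on cladograms of size $n\ge4$.
The symmetric group $\mathfrak S_n$ acts by relabelling the leaves, and the transition matrix is equivariant.
We show that the labels mix long before the shape does.

\begin{lemma}\label{lem:labels}
Let $\pi$ be uniform in $\mathfrak S_n$ and independent of the chain. As $n\to\infty$,
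\[
\|\Law(C_m)-\Law(\pi C_m)\|\longrightarrow0,
\]
uniformly in $C_0$ and in $m\ge40\,n\log n$.
\end{lemma}

\begin{proof}
If step $m$ reinserts the leaf $i$ on the pendant edge of a leaf $j$, let $\tau_m$ be the transposition $(i\,j)$.
Otherwise let $\tau_m$ be the identity.
In the first case $i$ and $j$ have a common neighbour in $C_m$, so $\tau_mC_m=C_m$ in both cases.
Whatever the past, $\tau_m$ is a uniform transposition with probability $(n-1)/(2n-5)$, and the identity otherwise.
So the $\tau_m$ are independent and identically distributed.

Let $\omega_1,\omega_2,\dots$ be independent fair bits, independent of everything else, and put $\sigma_m=\tau_1^{\omega_1}\cdots\tau_m^{\omega_m}$.
Then $\sigma_mC_m=\sigma_{m-1}C_m$.
By equivariance, $(\sigma_mC_m)_{m\ge0}$ is again an Aldous chain started from $C_0$.
Given all the $C_j$ and $\tau_j$, the law of $\sigma_m$ is the element $\nu=p_1\cdots p_m$ of the group algebra, where $p_j=(1+\tau_j)/2$.
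By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
4\,\|\Law(C_m)-\Law(\pi C_m)\|^2\le4\,\Ex\|\nu-\Law(\pi)\|^2\le n!\ \Ex\sum_{g}\nu(g)^2-1 .
\end{equation}
The sum $\sum_g\nu(g)^2$ is the coefficient of the identity in $p_m\cdots p_1p_1\cdots p_m$.
Each $p_j$ is idempotent, and $\bar p=\Ex p_j$ is central.
Taking expectations from the middle outwards, we find that $\Ex\sum_g\nu(g)^2=\bar p^{\,m}(\mathrm{id})$.

Let $Q$ be the law on $\mathfrak S_n$ that gives mass $1/n$ to the identity and $2/n^2$ to each transposition.
Let $\lambda_R\in[-1,1]$ be its eigenvalue in the irreducible representation $R$.
The $\ell^2$ estimate of Diaconis and Shahshahani \cite{DS81} implies that, for $k=\lceil n\log n\rceil$,
\[
\eta_n:=\sum_{R\text{ nontrivial}}(\dim R)^2\lambda_R^{2k}\longrightarrow0 .
\]
By Fourier inversion, $n!\,Q^l(\mathrm{id})-1\le\eta_n$ for all $l\ge2k$.
Now $\bar p=(1-\theta)+\theta Q$, where $\theta=n/(4n-10)\in(1/4,1)$.
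So $\bar p^{\,m}=\Ex Q^B$, with $B$ binomial of parameters $m$ and $\theta$.
For large $n$ we have $2k\le m/8$, and Hoeffding's inequality bounds the right side of \eqref{eq:CS} by
\[
\eta_n+n!\,\Pb(B<2k)\le\eta_n+n!\,e^{-m/32}.
\]
This tends to $0$ uniformly in $m\ge40\,n\log n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aldous}]
Let $\Delta_n$ be the worst-case total variation distance of the unlabelled down-up chain.
Forgetting the labels gives $\Delta_n\le\Delta_n^{\rm lab}$.
The law of $\pi C_m$ and the uniform law are both uniform on each orbit, so their distance equals that of the corresponding laws of shapes.
Lemma~\ref{lem:labels} therefore gives $\Delta_n^{\rm lab}(m)\le\Delta_n(m)+o(1)$ for $m\ge40\,n\log n$.
Since $c_{n-1}\sim2n^2$, Theorem~\ref{thm:ud} gives the convergence, the continuity of $\Delta_F$, and its decay.

If $\Delta_F(t)=0$, then $x_kP_k(t)=M_k$ for every coherent system $x$ and every $k$.
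As $P_k(t)$ is invertible, this forces $x_k=M_k$.
But the caterpillar trees form a coherent system of point masses, and $M_6$ is not a point mass.
So $\Delta_F(t)>0$.
\end{proof}

\subsection{The permuton-valued diffusion}

For the permutation chains of \cite[Section 6]{FRL}, a down-step deletes a uniform point.
An up-step replaces a uniform point by two points that are adjacent in position and value, in increasing order with probability $p$.
The rates are $c_{k-1}=k(k-1)$ at size $k$, and (L1)--(L3) hold for the space of permutons.
By Remark~\ref{rem:L}, this space is $E$, and $x_k$ is the law of the pattern of $k$ independent points drawn from $x$.

\begin{proof}[Proof of Proposition~\ref{prop:perm}]
By \eqref{eq:kernel}, it suffices to identify $U_{k,\infty}(\sigma,\cdot)$ for $\sigma$ of size $k$.
After any number of up-steps from $\sigma$, the descendants of its $i$-th point form a block, and the $k$ blocks are arranged according to $\sigma$.
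Their sizes evolve as a P\'olya urn started with one ball of each colour.
The normalized sizes therefore converge almost surely to a uniform point $w$ of the simplex.

Given the history of the urn, the blocks are independent, and each is obtained by up-steps from a single point.
By \cite{FRL23}, they converge in distribution to independent recursive separable permutons $\mu_1,\dots,\mu_k$.
The map $(w,\mu_1,\dots,\mu_k)\mapsto\sigma[w;\mu_1,\dots,\mu_k]$ is continuous, so $U_{k,\infty}(\sigma,\cdot)$ is the law of $\sigma[w;\mu_1,\dots,\mu_k]$.
\end{proof}

\end{document}
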